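\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=(\alph*)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{pa}[equation]{}
\newtheorem{rem}[equation]{Remark}
\newenvironment{assumption}{\begin{quote}\itshape}{\end{quote}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
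\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\wt}{\widetilde}

\title[Principal $2$-blocks and Sylow normalisers]{A Short Proof of the
Navarro--Tiep--Vallejo Conjecture on Principal $2$-Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20C33}
\keywords{Principal $2$-block, odd-degree characters, Galois automorphisms}

\begin{document}

\begin{abstract}
Let $\sigma$ be the Galois automorphism that squares roots of unity of odd order
and fixes those of $2$-power order. Schaeffer Fry--Taylor proved that a Sylow
$2$-normaliser of a finite group has a normal $2$-complement exactly when $\sigma$
fixes the odd-degree irreducible characters of the principal $2$-block. Their
treatment of the almost simple groups rests on several earlier papers. We give a
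short proof, in which the groups of Lie type other than ${}^2\mathsf{G}_2(q)$ are
covered by three uniform arguments.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
Let $G$ be a finite group and $P$ a Sylow $\ell$-subgroup. Navarro's refinement
\cite{Nav04} of the McKay conjecture predicts that certain Galois automorphisms act
in the same way on the $\ell'$-degree irreducible characters of $G$ and of
$N_G(P)$, and that they do so block by block. For $\ell=2$ one of these
automorphisms is the element $\sigma\in\mathrm{Gal}(\QQ^{\mathrm{ab}}/\QQ)$ given on
roots of unity by $\zeta^\sigma=\zeta$ if $\zeta$ has $2$-power order and
$\zeta^\sigma=\zeta^2$ if $\zeta$ has odd order. We extend it to an automorphism of
$\CC$. The following consequence of Navarro's prediction was singled out in
\cite{NTV}.
\end{pa}

\begin{conj}[Navarro--Tiep--Vallejo]\label{conj}
For a finite group $G$ and $P\in\Syl_2(G)$ the following are equivalent:
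\begin{enumerate}
\item the principal $2$-block of $N_G(P)$ has a single irreducible Brauer character;
\item $\sigma$ fixes each irreducible character of odd degree in the principal
$2$-block of $G$.
\end{enumerate}
\end{conj}

\begin{pa}\label{pa:NV}
Navarro--Vallejo \cite[Theorem B]{NV} showed that Conjecture~\ref{conj} is true for
every finite group provided it is true for every almost simple group whose socle has
$2$-power index. Those groups were then settled by Schaeffer Fry--Taylor
\cite{SFTb}. Our purpose is to give a simpler proof of their result.
\end{pa}

\begin{thm}[Schaeffer Fry--Taylor]\label{thm:main}
Let $S$ be a nonabelian finite simple group and let
$S\leqslant A\leqslant\Aut(S)$ with $A/S$ a $2$-group. Then $A$ satisfies
Conjecture~\ref{conj}. Consequently so does every finite group.
\end{thm}

\begin{pa}
The proof in \cite{SFTb} starts from Navarro's criterion for self-normalising Sylow
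$2$-subgroups, which was verified family by family in \cite{SF16,SFTa,SF19}. That
work uses the Malle--Sp\"ath description of odd-degree characters \cite{MS},
generalised Gelfand--Graev characters, and the Galois action on the Howlett--Lehrer
parametrisation. Further arguments are then needed in characteristic $2$ and in
types $\mathsf{A}$ and $\mathsf{E}_6$. We know of no shorter route in the
literature. The later proof of Navarro's refinement for $\ell=2$ \cite{RSF} builds
on \cite{MS,SF19} and concerns the version without blocks; for a recent reduction of
the blockwise version see \cite{Che}.
\end{pa}

\begin{pa}
We use none of the results of these papers on groups of Lie type. They are replaced
by the following three arguments.
\begin{itemize}
\item In characteristic $2$ both sides of the conjecture become statements about one
finite product of fields. They are equivalent because every element of such a ring
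is a unit times an idempotent. No subgroups of $\Out(S)$ have to be listed.
\item On the principal $2$-block of $\Sp_{2n}(q)$, with $q$ odd, $\sigma$ acts as
conjugation by a similitude of multiplier $2$. We see this directly on character
values.
\item In the other types in odd characteristic, a congruence puts each odd-degree
character in the principal series. A determinant and a parity lemma for Weyl groups
then show that $\sigma$ fixes those in the principal block. The argument does not
depend on $q$ modulo $8$.
\end{itemize}
Like \cite{SFTb}, we rely on the classification of finite simple groups, on
\ref{pa:NV} for the last sentence of the theorem, on Kondrat'ev's list of Sylow
$2$-normalisers, and on the character tables of the sporadic, Tits and small Ree
groups. The other inputs are standard and are stated where they are needed.
\end{pa}

\begin{pa}
Several ideas are borrowed. The elementary lemmas of Sections~\ref{sec:norm}
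and~\ref{sec:socle} have counterparts in \cite{SFTb}, and the result on alternating
groups is due to Nath \cite{Nat}; we include proofs. Labelling semisimple characters
by the Steinberg map is Maslowski's idea \cite{Mas}, and Ruhstorfer \cite{Ruh}
showed that it respects the Galois action. Gelfand--Graev characters are used to
separate conjugate characters in \cite{SFTa,Ruh}. The character fields of
$\Sp_{2n}(q)$ were found by other means in \cite{SFT23}. The statement about the
principal series is due to Malle--Sp\"ath and Malle \cite{MS,Mal19}, and only its
proof here is new. Lemma~\ref{lem:tau} is a special case of relations of
Howlett--Lehrer \cite{HL}, and it was Schaeffer Fry \cite{SF19} who identified the
square roots occurring there as the obstruction to $\sigma$-invariance.
\end{pa}

\begin{pa}
Sections~\ref{sec:norm} and~\ref{sec:socle} restate the problem in terms of $S$, and
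Section~\ref{sec:small} treats the alternating, sporadic and small Ree groups.
Section~\ref{sec:red} collects what we need on reductive groups. The three arguments
above occupy Sections~\ref{sec:two}, \ref{sec:C} and~\ref{sec:rest}.
\end{pa}

\section{Sylow $2$-Normalisers}\label{sec:norm}

\begin{assumption}
Throughout, $S$ and $A$ are as in Theorem~\ref{thm:main}, $Q\in\Syl_2(A)$ and
$P=Q\cap S$. Thus $A=SQ$ and $P\in\Syl_2(S)$.
\end{assumption}

\begin{lem}\label{lem:norm}\leavevmode
\begin{enumerate}
\item If $N_S(P)$ has a normal $2$-complement then so has $N_A(Q)$.
\item If $C_S(P)\leqslant P$ then $N_A(Q)$ has a normal $2$-complement if and only
if $C_{N_S(P)/P}(Q)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $N_A(Q)$ has a normal $2$-complement exactly when each of its elements $x$
of odd order centralises $Q$. Such an $x$ lies in $N_S(P)$ and satisfies
$[Q,x]\leqslant P$. In (a) it centralises $P$ and $Q/P$, hence $Q$ by coprime action.
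In (b) it centralises $Q$ only if $x=1$, so the condition becomes $N_S(Q)=P$.
Finally $N_S(Q)/P=C_{N_S(P)/P}(Q)$.
\end{proof}

\begin{thm}[Kondrat'ev {\cite[\S1, Corollary]{Kon}}]\label{thm:Kon}
Let $S$ be alternating of degree at least $7$, or of Lie type in odd characteristic.
Then $N_S(P)$ has a normal $2$-complement, except in the following cases:
\begin{enumerate}
\item $S={}^2\mathsf{G}_2(q)$, where $N_S(P)=2^3{:}7{:}3$ and $C_S(P)=P$;
\item $S=\PSp_{2n}(q)$ with $n\geqslant1$ and $q\equiv\pm3\pmod 8$, where
$|N_S(P):P|=3^t$ and $t$ is the number of nonzero binary digits of $n$.
\end{enumerate}
\end{thm}

\section{Descending to the Socle}\label{sec:socle}

\begin{pa}
We write $B_0(G)$ for the principal $2$-block of a finite group $G$, and
$\Irr_{2'}(B_0(G))$ for its set of irreducible characters of odd degree. Consider
the two conditions
\begin{itemize}
\item[(N)] $N_A(Q)$ has a normal $2$-complement;
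\item[(C)] every $A$-invariant member of $\Irr_{2'}(B_0(S))$ is $\sigma$-fixed.
\end{itemize}
\end{pa}

\begin{lem}\label{lem:socle}
The group $A$ satisfies Conjecture~\ref{conj} if and only if \textup{(N)} and
\textup{(C)} are equivalent. Moreover, if $C_S(P)\leqslant P$ then every irreducible
character of $S$ of odd degree lies in $B_0(S)$.
\end{lem}

\begin{proof}
Condition (a) of the conjecture is equivalent to (N) by a theorem of Brauer
\cite[6.13]{Nav98}. As $A/S$ is a $2$-group, an irreducible character of $A$ of odd
degree restricts irreducibly to $S$. Conversely, an $A$-invariant $\theta\in\Irr(S)$
of odd degree has a unique extension $\hat\theta$ to $A$ with trivial determinant,
because $S$ is perfect \cite[6.28]{Isa}. The other extensions are the products of
$\hat\theta$ with linear characters of $A/S$, and $\sigma$ fixes these linear
characters. So an extension of $\theta$ is $\sigma$-fixed if and only if $\theta$ is.
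Since $B_0(A)$ is the only block covering $B_0(S)$ \cite[9.6]{Nav98}, condition (b)
is equivalent to (C).

If $C_S(P)\leqslant P$ then $N_S(P)$ has only one $2$-block. By Brauer's first main
theorem $B_0(S)$ is then the only block of maximal defect.
\end{proof}

Together with Lemma~\ref{lem:norm} this gives two sufficient conditions.

\begin{cor}\label{cor:suff}
Conjecture~\ref{conj} holds for $A$ in each of the following cases:
\begin{enumerate}
\item $N_S(P)$ has a normal $2$-complement and $\sigma$ fixes every member of
$\Irr_{2'}(B_0(S))$;
\item $A=S$, $C_S(P)\leqslant P<N_S(P)$, and $\sigma$ moves some irreducible
character of $S$ of odd degree.
\end{enumerate}
\end{cor}

When $S$ is a quotient of a group $G$, inflation maps $\Irr_{2'}(B_0(S))$ into
$\Irr_{2'}(B_0(G))$. So it suffices to check the character condition of (a) in $G$.

\section{Alternating, Sporadic and Small Ree Groups}\label{sec:small}

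\begin{prop}\label{prop:alt}
Conjecture~\ref{conj} holds for $A$ if $S=\mathfrak{A}_n$ with $n\geqslant7$.
\end{prop}

\begin{proof}
We verify Corollary~\ref{cor:suff}(a), whose first half is Theorem~\ref{thm:Kon}. An
irrational $\theta\in\Irr(S)$ is one of the two constituents of a character
$\chi^\lambda$ of $\mathfrak{S}_n$ with $\lambda$ self-conjugate. Its values lie in
$\QQ(\sqrt{-1},\sqrt{h})$, where $h$ is the product of the diagonal hook lengths of
$\lambda$; see \cite[\S\S2.5, 2.7]{JK} for this and the facts on hooks used below.
As $\sigma$ multiplies $\sqrt h$ by the Jacobi symbol $(2/h)$, we must show that
$h\equiv\pm1\pmod8$ when $\theta(1)$ is odd.

Let $w_k$ be the number of hooks of length divisible by $2^k$. This is the
$2^k$-weight of $\lambda$, so $w_k\leqslant\lfloor n/2^k\rfloor$. For $k\geqslant1$
it is even, because the diagonal hooks have odd length. Since
$\chi^\lambda(1)=2\theta(1)$, the hook formula gives
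\[
\sum_{k\geqslant1}\bigl(\lfloor n/2^k\rfloor-w_k\bigr)=1 .
\]
The $k$th term has the parity of the $k$th binary digit of $n$. Hence $n$ is $2^a$
or $2^a+1$, with $a\geqslant3$, and only the $a$th term is nonzero. The vanishing of
the second term shows that the $4$-core of $\lambda$ has size at most $1$.

The set $X=\{2(\lambda_i-i)+1\mid i\geqslant1\}$ contains exactly one of $\pm x$ for
each odd integer $x$, and its positive members are the diagonal hook lengths.
Removing a $4$-hook replaces some $x\in X$ by $x-8\notin X$. We may then also replace
$8-x$ by $-x$, which restores the symmetry. Together these moves either lower one
diagonal hook length by $8$ or delete two whose sum is $8$. So they preserve $h$
modulo $8$ up to sign. Repeating them we reach the $4$-core, where $h=1$.
\end{proof}

\begin{prop}\label{prop:spor}
Conjecture~\ref{conj} holds for $A$ if $S$ is sporadic, ${}^2\mathsf{F}_4(2)'$, or
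${}^2\mathsf{G}_2(q)$ with $q=3^{2m+1}>3$.
\end{prop}

\begin{proof}
If $S={}^2\mathsf{G}_2(q)$ then $|\Out(S)|$ is odd, so $A=S$. Ward's table \cite{War}
contains characters of odd degree $3^m(q-1)(q\pm3^{m+1}+1)/2$ with field of values
$\QQ(\sqrt{-3})$. So Theorem~\ref{thm:Kon} and Corollary~\ref{cor:suff}(b) apply.

For the finitely many other groups we quote the following data from \cite{Atlas};
the inspection is not new, see \cite[\S4]{SF16} and \cite{Kon}. If $A$ is
$\mathsf{J}_1$, $\mathsf{J}_2$, $\mathsf{J}_3$, $\mathsf{Suz}$ or $\mathsf{HN}$ then
$C_S(P)\leqslant P<N_S(P)$, and $\sigma$ moves a character of degree $77$, $21$,
$85$, $5005$ or $133$ respectively. Again Corollary~\ref{cor:suff}(b) applies. For
every other $A$ we have $N_A(Q)=Q$, and $\sigma$ fixes all irreducible characters of
$A$ of odd degree.
\end{proof}

\section{Background on Reductive Groups}\label{sec:red}

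\begin{assumption}
From now on $\bG$ is a connected reductive group over $\KK=\overline{\FF}_p$ with a
Steinberg endomorphism $F$, and $\bT\leqslant\bB$ are an $F$-stable maximal torus and
Borel subgroup. We write $G$, $T$, $B$ for their groups of $F$-fixed points and
$U=O_p(B)$. Dual objects carry a star.
\end{assumption}

\begin{pa}\label{pa:curtis}
The set $\Irr(G)$ is partitioned into Lusztig series $\cE(G,s)$, indexed by the
semisimple classes of $G^\star$. Let $\bL$ be an $F$-stable Levi subgroup and
$L=\bL^F$. Lusztig induction maps $\cE(L,s)$ into $\mathbb{Z}\cE(G,s)$
\cite[15.7]{CE}. Its adjoint ${}^*R_\bL^\bG$ satisfies
\begin{equation}\label{eq:curtis}
\chi(g)={}^*R_\bL^\bG(\chi)(g)
\end{equation}
whenever $\bL$ contains the centraliser of the semisimple part of $g\in G$
\cite[12.5]{DM91}.
\end{pa}

\begin{lem}\label{lem:BM}
Let $p$ be odd and $\chi\in\Irr(B_0(G))$. Then each element of odd order in
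$Z(\bL)^F$ lies in the kernel of every irreducible constituent of
${}^*R_\bL^\bG(\chi)$.
\end{lem}

\begin{proof}
By Brou\'e--Michel the series indexed by $2$-elements form a union of $2$-blocks
\cite[9.12]{CE}. So $\chi$ lies in such a series, and by \ref{pa:curtis} so does each
constituent. A constituent therefore occurs in a Deligne--Lusztig character
$R_\bS^\bL(\theta)$ with $\theta$ of $2$-power order, and $Z(\bL)^F$ acts on it
through $\theta$.
\end{proof}

\begin{pa}\label{pa:ss}
Suppose that $Z(\bG)$ is connected. Lusztig's Jordan decomposition is a bijection
from $\cE(G,s)$ to the unipotent characters of $C_{G^\star}(s)$. It preserves
$p$-parts of degrees and, up to a sign depending only on $s$, multiplicities in
Deligne--Lusztig characters. The trivial character corresponds to the semisimple
character $\chi_s$, which is up to sign the average of the Deligne--Lusztig
characters attached to $s$. Duality also gives an isomorphism $t\mapsto\hat t$ from
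$T^\star$ to $\Irr(T)$, under which $Z(G^\star)$ corresponds to the characters of
$G/O^{p'}(G)$. See \cite[\S\S2.5, 2.6]{GM} and \cite[Chapter 8]{Car}. We need the
following properties.
\begin{enumerate}
\item $\hat z\chi_s=\chi_{zs}$ for $z\in Z(G^\star)$.
\item Let $\phi$ be a bijective endomorphism of $\bG$ that commutes with $F$ and
stabilises $\bT$ and $\bB$, and let $\phi^\star$ be its dual. Then $\hat t\circ\phi$
corresponds to $\phi^\star(t)$, and $\chi_s\circ\phi=\chi_{\phi^\star(s)}$
\cite[\S7]{Tay}.
\item $R_\bS^\bG(\theta)^\sigma=R_\bS^\bG(\theta^\sigma)$, as Green functions are
rational. In particular $\chi_s^\sigma=\chi_{s^2}$ if $p=2$.
\item There is a virtual character $\xi$ of $U$ with
$\langle\Res_U^G\chi_s,\xi\rangle=\pm1$ for all $s$.
\end{enumerate}
For (d), recall that the Alvis--Curtis dual of the Gelfand--Graev character is
$\sum_s\pm\chi_s$. It is also an alternating sum of characters Harish-Chandra induced
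from Gelfand--Graev characters of standard Levi subgroups, and each of these is
induced from $U$.
\end{pa}

\section{Characteristic $2$}\label{sec:two}

\begin{assumption}
Here $p=2$, the group $\bG$ is simple of adjoint type and rank $n$, and
$S=O^{2'}(G)$ is simple. Suzuki and Ree groups are allowed.
\end{assumption}

\begin{pa}\label{pa:twosetup}
We recall the following from \cite[\S\S2.5, 2.6]{GLS}. We have $G=ST$, and $|T|$ is
odd. The group $U$ is a Sylow $2$-subgroup of $S$, with $C_S(U)\leqslant U$ and
$N_S(U)=U\rtimes(T\cap S)$. Also $\Aut(S)=G\rtimes D$, where every element of $D$ is
induced by an endomorphism $\phi$ as in \ref{pa:ss}(b). After conjugating in
$\Aut(S)$ we may thus take $Q=UQ_0$ with $Q_0\leqslant D$ a $2$-group. By
Lemma~\ref{lem:socle} we may ignore the block in condition (C).
\end{pa}

\begin{pa}
The group $\bG^\star$ is simply connected. Let $\omega_1,\dots,\omega_n$ be its
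fundamental weights, and let $\pi_i:\bT^\star\to\KK$ be the sum of the characters in
the Weyl group orbit of $\omega_i$. Then $\omega=(\omega_i)$ is an isomorphism
$\bT^\star\to(\KK^\times)^n$, and $\pi=(\pi_i)$ induces a bijection from the
semisimple classes of $\bG^\star$ to $\KK^n$ \cite[\S6]{Ste}. Regard $\KK^n$ as a
ring. For $t\in\bT^\star$ and $z\in Z(\bG^\star)$ we have
\[
\pi(t^2)=\pi(t)^2\qquad\text{and}\qquad\pi(zt)=\omega(z)\pi(t).
\]
For $\phi$ as in \ref{pa:ss}(b) there are a permutation $\rho$ and powers $r_i$ of
$2$ with $\omega_i(\phi^\star(t))=\omega_{\rho(i)}(t)^{r_i}$. Summing over Weyl group
orbits gives $\pi_i(\phi^\star(t))=\pi_{\rho(i)}(t)^{r_i}$. So $\omega$ and $\pi$
transport $\phi^\star$ to the \emph{same} ring automorphism of $\KK^n$. This applies
in particular to $F^\star$.
\end{pa}

\begin{pa}
Let $R\subseteq\KK^n$ be the finite subring fixed by $F^\star$. Through $\omega$ we
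identify $\Irr(T)$ with the unit group $R^\times$, and $\Irr(G/S)$ with a subgroup
$Z\leqslant R^\times$ of odd order. Centralisers of semisimple elements of $\bG^\star$
are connected, so $\pi$ labels the semisimple classes of $G^\star$ by $R$. We write
$\chi_x$ for the semisimple character with label $x\in R$. By \ref{pa:ss},
\begin{equation}\label{eq:labels}
\chi_x^\sigma=\chi_{x^2}\qquad\text{and}\qquad z\chi_x=\chi_{zx}\quad(z\in Z).
\end{equation}
Let $R_0\subseteq R$ be the subring fixed by $\phi^\star$ for all $\phi\in Q_0$. By
\ref{pa:ss}(b), $R_0$ labels the $Q_0$-invariant semisimple characters, and
$R_0^\times$ is the set of $Q_0$-invariant characters of $T$.
\end{pa}

\begin{lem}\label{lem:twoN}
Condition \textup{(N)} holds if and only if $R_0^\times\leqslant Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:norm}(b), (N) says that $C_{T\cap S}(Q_0)=1$. By coprime action
this means that $Q_0$ fixes no nontrivial character of $T\cap S$. A $Q_0$-invariant
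character of $T\cap S$ has an odd number of extensions to $T$, so it has an invariant
one. Hence (N) says that every $Q_0$-invariant character of $T$ is trivial on
$T\cap S$, that is, lies in $Z$.
\end{proof}

\begin{lem}\label{lem:twoC}
If $S$ is not $\Sp_{2n}(2)$ or $\mathsf{F}_4(2)$, then \textup{(C)} holds if and only
if $x^2\in Zx$ for all $x\in R_0$.
\end{lem}

\begin{proof}
In characteristic $2$ a nontrivial unipotent character has even degree, unless the
group has a factor of type $\mathsf{B}_m(2)$ or $\mathsf{C}_m(2)$ with $m\geqslant2$,
$\mathsf{G}_2(2)$, $\mathsf{F}_4(2)$, ${}^2\mathsf{B}_2(2)$ or ${}^2\mathsf{F}_4(2)$;
see \cite[\S\S13.8, 13.9]{Car} or \cite[6.8]{Mal07}. Such a factor occurs in some
$C_{G^\star}(s)$ only if $G$ is itself on this list, which our hypotheses exclude. So
the $\chi_x$ are all the irreducible characters of $G$ of odd degree. As $|G:S|$ is
odd, those of $S$ are the constituents of the $\Res_S^G\chi_x$.

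Let $\theta$ be a constituent of $\Res_S^G\chi_x$. By \eqref{eq:labels} the characters
of $G$ above $\theta$ are labelled by $Zx$. Their number is odd, and so is the number
of distinct constituents of $\Res_S^G\chi_x$. Since $Q_0$ is a $2$-group, every
invariant $\theta$ lies below an invariant $\chi_x$, and every invariant $\chi_x$ lies
above an invariant $\theta$.

It remains to show that $\theta^\sigma=\theta$ if and only if $x^2\in Zx$. Necessity
is clear from \eqref{eq:labels}. If $x^2\in Zx$ then $\sigma$ permutes the
constituents of $\Res_S^G\chi_x$. It commutes with the transitive action of $G$ on
them, so its orbits have a common length $r$. The characters in one orbit agree on the
$2$-group $U$. Hence $r$ divides the number
$\langle\Res_U^G\chi_x,\xi\rangle=\pm1$ of \ref{pa:ss}(d).
\end{proof}

\begin{prop}\label{prop:two}
Conjecture~\ref{conj} holds for $A$ if $S$ is as in this section.
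\end{prop}

\begin{proof}
Suppose first that Lemma~\ref{lem:twoC} applies. If (C) holds then $x^2\in Zx$ for
every $x\in R_0^\times$, so $R_0^\times\leqslant Z$ and (N) holds by
Lemma~\ref{lem:twoN}. Conversely, assume $R_0^\times\leqslant Z$. The ring $R_0$ is
finite and reduced, hence a product of fields. So each $x\in R_0$ is the product of a
unit $u$ and an idempotent, and $x^2=ux\in Zx$.

Now let $S=G$ be $\Sp_{2n}(2)$ or $\mathsf{F}_4(2)$, so that $N_S(U)=U$. On an
$F$-stable maximal torus $\bS$ the map $F$ is the composite of squaring with an
$F$-fixed element of the Weyl group. So squaring on $\bS^F$ is induced by an element
of $N_G(\bS)$, and $\sigma$ fixes all Deligne--Lusztig characters by \ref{pa:ss}(c).
In classical types and in $\mathsf{F}_4$ a unipotent character is determined by its
multiplicities in Deligne--Lusztig characters, apart from the four nonreal cuspidal
characters of $\mathsf{F}_4$, whose degrees are even here; see \cite[6.3]{DM90} and
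\cite[\S13.9]{Car}. By the Jordan decomposition every irreducible character of $G$ of
odd degree is determined by these multiplicities, and so is $\sigma$-fixed. Apply
Corollary~\ref{cor:suff}(a).
\end{proof}

\begin{rem}
The inclusion $R_0^\times\leqslant Z$ does not force $R_0^\times=1$. If
$S=\mathrm{PSL}_3(4)$ and $Q_0$ is generated by the graph-field automorphism, then
$R_0=\{(a,a^2)\mid a\in\FF_4\}$ and $R_0^\times=Z$. So $N_A(Q)=Q$ although $Q_0$ does
not contain the field automorphism. This is an exception to the criterion for
$N_A(Q)=Q$ in \S6 of the arXiv version of \cite{SFTb}.
\end{rem}

\section{Type $\mathsf{C}_n$}\label{sec:C}

\begin{assumption}
Here $G=\Sp_{2n}(q)$ with $q$ odd and $n\geqslant1$, and
$\delta\in\mathrm{GL}_{2n}(q)$ multiplies the symplectic form $\langle\ ,\ \rangle$
by $2$.
\end{assumption}

\begin{lem}\label{lem:Sp}
If $\chi\in\Irr(B_0(G))$ then $\chi^\sigma(g)=\chi(\delta g\delta^{-1})$ for all
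$g\in G$.
\end{lem}

\begin{proof}
Let $g=xu$ be the Jordan decomposition and let $y$ be the $2'$-part of the semisimple
element $x$. Then $\chi^\sigma(g)=\chi(yxu^2)$. As $-1$ is not an eigenvalue of $y$,
the group $\bL=C_\bG(y)$ is an $F$-stable Levi subgroup. It contains the centralisers
of $x$ and $yx$, since $y$ is a power of each. By \eqref{eq:curtis} and
Lemma~\ref{lem:BM},
\[
\chi(yxu^2)={}^*R_\bL^\bG(\chi)(yxu^2)={}^*R_\bL^\bG(\chi)(xu^2)=\chi(xu^2).
\]

It remains to see that $xu^2$ and $\delta g\delta^{-1}$ are conjugate in $G$. Put
$\nu=u-u^{-1}$. By \cite{Wal,Mil}, the $G$-class of $g$ is determined by its
$\mathrm{GL}_{2n}(q)$-class together with the isometry types of the symmetric forms
$\langle v,\nu^{k-1}w\rangle$ on $\ker(x\pm1)\cap\ker\nu^k$, for even $k$. Replacing
$u$ by $u^2$ preserves the $\mathrm{GL}_{2n}(q)$-class and replaces $\nu$ by
$(u+u^{-1})\nu$. As $u$ acts trivially on $\ker\nu$, this multiplies the $k$th form by
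$2^{k-1}$. Conjugating $g$ by $\delta$ multiplies it by $2$. These two factors differ
by a square.
\end{proof}

\begin{prop}\label{prop:C}
Conjecture~\ref{conj} holds for $A$ if $S=\PSp_{2n}(q)$ with $q$ odd and
$n\geqslant1$.
\end{prop}

\begin{proof}
If $q\equiv\pm1\pmod8$ then $2$ is a square in $\FF_q$, so $\delta$ induces an inner
automorphism. Now apply Lemma~\ref{lem:Sp}, Theorem~\ref{thm:Kon} and
Corollary~\ref{cor:suff}(a).

Let $q\equiv\pm3\pmod8$. Then $2$ is a nonsquare and $q$ is an odd power of $p$, so
$A$ is $S$ or $S\langle\delta\rangle$. The group $\SL_2(q)$ contains
$\SL_2(3)=Q_8\rtimes\langle c\rangle$. As in \cite{CF} we take $P$ to be the image of
$Q_8\wr X\leqslant\SL_2(q)\wr\mathfrak{S}_n$, where $X\in\Syl_2(\mathfrak{S}_n)$. The
elements of $\langle c\rangle^n$ that are constant on the orbits of $X$ form a group
$K$ of order $3^t$, with $t$ as in Theorem~\ref{thm:Kon}, which normalises $P$ and
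acts faithfully on it. Hence $N_S(P)=P\rtimes K$ and $C_S(P)\leqslant P$.

Suppose $A=S$. The group $G$ has two irreducible Weil characters of each of the
degrees $(q^n\pm1)/2$, and a similitude with nonsquare multiplier interchanges the two
\cite{Ger}. One of these degrees is odd. A character of that degree has $-1$ in its
kernel, because its determinant is trivial. It lies in $B_0(S)$ by
Lemma~\ref{lem:socle}, so $\sigma$ moves it by Lemma~\ref{lem:Sp}. Thus
Corollary~\ref{cor:suff}(b) applies.

Suppose $A=S\langle\delta\rangle$. Then (C) holds by Lemma~\ref{lem:Sp}. A Sylow
$2$-subgroup of $\mathrm{GL}_2(q)$ containing $Q_8$ normalises $Q_8$ and contains an
element $d$ of nonsquare determinant. The normaliser of $Q_8/\{\pm1\}$ is
$\mathfrak{S}_4$ in $\mathrm{PGL}_2(q)$ and $\mathfrak{A}_4$ in $\mathrm{PSL}_2(q)$, so
$d$ inverts $c$ modulo $Q_8$. We may take $Q$ to be generated by $P$ and the image of
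$(d,\dots,d)$. This element inverts $N_S(P)/P$, so (N) holds by
Lemma~\ref{lem:norm}(b).
\end{proof}

\section{The Remaining Types}\label{sec:rest}

\begin{assumption}
Here $p$ is odd, $\bG$ is simple and simply connected but not of type $\mathsf{C}_n$
for any $n\geqslant1$, and $F$ is a Frobenius endomorphism defining an
$\FF_q$-structure. In particular types $\mathsf{A}_1$ and $\mathsf{B}_2$ are excluded.
\end{assumption}

We begin with the parity lemma, which holds in any reduced crystallographic root
system.

\begin{lem}\label{lem:parity}
Let $X$ be a Sylow $2$-subgroup of a Weyl group $W$, and let $\Psi=-\Psi$ be an
$X$-stable set of roots with $s_\alpha\notin X$ for all $\alpha\in\Psi$. Then each
element of $X$ sends an even number of positive roots of $\Psi$ to negative roots.
\end{lem}

\begin{proof}
We must show that $X$ fixes the product of the linear forms $(\alpha,-)$ over the
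positive $\alpha\in\Psi$. We may treat each root length separately, so assume
$(\alpha,\alpha)=2$ on $\Psi$. Nonproportional roots of this length have inner product
$0$ or $\pm1$, and in the second case their reflections have a product of order $3$.
So the roots of this length whose reflections lie in $X$ form an $X$-stable set
$\Sigma=\{\pm\beta_1,\dots,\pm\beta_k\}$ with the $\beta_i$ pairwise orthogonal.

No $\alpha\in\Psi$ is orthogonal to $\Sigma$. Otherwise $s_\alpha$ lies in the
stabiliser $H$ of $\Sigma$ in $W$, which has $X$ as a Sylow $2$-subgroup. Then
$s_{h\alpha}\in X$ for some $h\in H$, so $h\alpha\in\Sigma$ and $\alpha\in\Sigma$, a
contradiction.

The orbit $O$ of $\alpha\in\Psi$ under $\langle-1,s_{\beta_1},\dots,s_{\beta_k}\rangle$
therefore consists of all the vectors
\[
\pm v+\tfrac12\sum_{i\in I}\pm\beta_i ,
\]
for some $I\neq\emptyset$ and some $v$ orthogonal to $\Sigma$. Let $f_O$ be the product
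of the forms $(\gamma,-)$, where $\gamma$ runs over representatives of $O/\{\pm1\}$
chosen as follows. If $v\neq0$, take those involving $+v$. Then $f_O$ has degree
$2^{|I|}$ and $f_O(\beta_i)=(-1)^{2^{|I|-1}}$ for all $i\in I$. If $v=0$ then $|I|=4$,
and we take those involving $+\beta_j$ for one fixed $j\in I$. Then $f_O$ has degree
$8$ and $f_O(\beta_i)=1$ for all $i\in I$.

In both cases we can adjust the sign of $f_O$ so that it takes the value $1$ at every
point of $\Sigma$ where it does not vanish. This normalisation depends only on $O$ and
$\Sigma$. Hence $X$ permutes the $f_O$ and fixes their product.
\end{proof}

\begin{pa}
Let $N=N_\bG(\bT)^F$. The group $W=N/T$ is a Weyl group, with reduced root system
$\Phi$ say. For $\alpha\in\Phi$ let $U_\alpha\leqslant G$ be the root subgroup, and put
$q_\alpha=|U_\alpha|$ and $G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. Fix a regular
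embedding $\bG\leqslant\wt\bG$, so that $Z(\wt\bG)$ is connected. Let
$\wt T\leqslant\wt B$ be the subgroups of $\wt G=\wt\bG^F$ corresponding to
$T\leqslant B$. Then $\wt G=G\wt T$, and $W$ acts trivially on $\wt T/T$.

For $\lambda\in\Irr(T)$ with an extension $\wt\lambda\in\Irr(\wt T)$, let $W(\lambda)$
be the stabiliser of $\lambda$ in $W$ and put
\[
\Phi_\lambda=\{\alpha\in\Phi\mid s_\alpha\text{ fixes }\wt\lambda\}.
\]
This is a root system. It does not depend on the extension, so
$w\Phi_\lambda=\Phi_{w\lambda}$ for $w\in W$. Consequently
$W(\lambda)=R(\lambda)\rtimes C(\lambda)$, where $R(\lambda)$ is the Weyl group of
$\Phi_\lambda$ and $C(\lambda)$ is the stabiliser in $W(\lambda)$ of
$\Phi_\lambda^+=\Phi_\lambda\cap\Phi^+$. The next lemma is the only place where we use
that the type is not $\mathsf{C}_n$.
\end{pa}

\begin{lem}\label{lem:roots}\leavevmode
\begin{enumerate}
\item The Sylow $2$-subgroup $T_2$ of $T$ satisfies $C_U(T_2)=1$.
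\item If $\lambda$ has $2$-power order, $s_\alpha\in W(\lambda)$, and $q_\alpha$ is not
a square, then $\alpha\in\Phi_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We show for each $\alpha$ that $C_{U_\alpha}(T_2)=1$, and that
$|\wt T:TC_{\wt T}(G_\alpha)|$ is odd if $q_\alpha$ is not a square. The first claim
gives (a), by uniqueness of the factorisation $U=\prod_{\alpha>0}U_\alpha$. For (b),
choose $\wt\lambda$ of $2$-power order. Then $(s_\alpha\wt\lambda)\wt\lambda^{-1}$ has
$2$-power order and is trivial on $TC_{\wt T}(G_\alpha)$, so it is trivial by the
second claim.

We may assume that $\alpha$ is simple, so that it comes from the $F$-orbit of a simple
root $a$ of $\bG$. Let $k$ be the length of this orbit. If $k=2$ then $G_\alpha$ is
$\SL_2(q^2)$ or $\SU_3(q)$. Let $\zeta$ generate the Sylow $2$-subgroup of
$\FF_{q^2}^\times$. The element $\mathrm{diag}(\zeta,\zeta^{-1})$, respectively
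$\mathrm{diag}(\zeta,\zeta^{q-1},\zeta^{-q})$, of $T_2\cap G_\alpha$ has distinct
eigenvalues, which gives the first claim. The second holds because $q_\alpha=q^2$ for
$\SL_2(q^2)$, while $|\mathrm{PGU}_3(q):\mathrm{PSU}_3(q)|$ is odd.

Otherwise $k\in\{1,3\}$ and $G_\alpha=\SL_2(q^k)$. The root $a$ embeds
$\wt T/C_{\wt T}(G_\alpha)$ in $\FF_{q^k}^\times$, which acts on
$U_\alpha\cong\FF_{q^k}$ by multiplication. Both claims follow if
$a(T)=\FF_{q^k}^\times$. As $a(T\cap G_\alpha)$ is the group of squares, we need one
nonsquare. Since the type is not $\mathsf{C}_n$, there is a simple root $b$ with
$\langle a,b^\vee\rangle$ odd. Let $l$ be the length of its $F$-orbit; then $k=1$ or
$l=1$. If $\zeta$ generates $\FF_{q^l}^\times$ then
$t=\prod_{i=0}^{l-1}F^i(b^\vee(\zeta))$ lies in $T$, and
\[
a(t)=\zeta^{(1+q+\dots+q^{l-1})\langle a,b^\vee\rangle}.
\]
This is an odd power of a generator of $\FF_q^\times$, hence a nonsquare in
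$\FF_{q^k}$.
\end{proof}

\begin{pa}\label{pa:hecke}
Define idempotents $e=|U|^{-1}\sum_{u\in U}u$ and
$e_\lambda=e\,|T|^{-1}\sum_{t\in T}\lambda(t)^{-1}t$ of $\CC G$, and define
$e_{\wt\lambda}\in\CC\wt G$ in the same way. Then $e_\lambda$ is the sum of the
$e_{\wt\lambda}$ over all extensions of $\lambda$. The algebra
$e_\lambda\CC Ge_\lambda$ is spanned by the $e_\lambda ne_\lambda$ with
$nT\in W(\lambda)$. An irreducible constituent of $\Ind_B^G\lambda$ is determined among
all irreducible characters by its restriction to this algebra. That restriction is
irreducible, and its degree is the multiplicity of the constituent. The same holds for
$\wt G$.

For $n\in N$ let $q_n$ be the product of the $q_\alpha$ over the positive roots made
negative by $n$, and put $\tau_n=\sqrt{q_n}\,ene$. By the Bruhat decomposition,
$\tau_n\tau_{n'}=\tau_{nn'}$ whenever the lengths of $n$ and $n'$ in $W$ add.
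\end{pa}

\begin{lem}\label{lem:tau}
If $n\in N$ maps $\Phi_\lambda^+$ into $\Phi^+$, then
$\tau_x\tau_ne_\lambda=\tau_{xn}e_\lambda$ for all $x\in N$. In particular, if
$nT\in C(\lambda)$ then $(\tau_ne_\lambda)^k=\tau_{n^k}e_\lambda$ for all
$k\geqslant1$.
\end{lem}

\begin{proof}
First let $r\in N$ represent a simple reflection $s_\alpha$ with
$\alpha\notin\Phi_\lambda$. The element
\[
\tau_{r^{-1}}\tau_r=\sum_{u\in U_\alpha}er^{-1}ure
\]
commutes with $\wt T$. The term $u=1$ is $e$, and the other terms have the form $erte$
with $t\in T$. For each extension $\wt\lambda$ we have
$e_{\wt\lambda}rte_{\wt\lambda}=0$, because $r$ does not fix $\wt\lambda$. Hence
$\tau_{r^{-1}}\tau_re_\lambda=e_\lambda$. For any $x\in N$ we have either
$\tau_x\tau_r=\tau_{xr}$ or $\tau_x=\tau_{xr}\tau_{r^{-1}}$, so
$\tau_x\tau_re_\lambda=\tau_{xr}e_\lambda$ in both cases.

Now use induction on the length of $n$, the case $n\in T$ being clear. Write $n=n'r$
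with $n'$ shorter than $n$ and $r$ representing a simple reflection $s_\alpha$. Then
$n\alpha<0$, so $\alpha\notin\Phi_\lambda$, and $n'$ maps
$\Phi_{r\lambda}^+=r\Phi_\lambda^+$ into $\Phi^+$. Since
$\tau_re_\lambda=e_{r\lambda}\tau_r$, we obtain
$\tau_x\tau_{n'}\tau_re_\lambda=\tau_{xn'}\tau_re_\lambda=\tau_{xn}e_\lambda$.
\end{proof}

\begin{lem}\label{lem:conn}
If $\mu\in\Irr(\wt T)$ has $2$-power order and $\wt\chi\in\Irr(\wt G)$ has odd
multiplicity in $\Ind_{\wt B}^{\wt G}\mu$, then $\wt\chi$ is $\sigma$-fixed.
\end{lem}

\begin{proof}
We quote two facts. Firstly, as $Z(\wt\bG)$ is connected, the stabiliser $W(\mu)$ is a
Weyl group and $e_\mu\CC\wt Ge_\mu$ is an Iwahori--Hecke algebra of $W(\mu)$; see
\cite[8.6]{Lus} and \cite{HL}. Its standard basis elements $T_w$ are scalar multiples
of the $e_\mu\dot we_\mu$, where $\dot w\in N$ represents $w$, and its generators
satisfy $T_s^2=(p_s-1)T_s+p_sT_1$ with integers $p_s>1$. Secondly, by Benson--Curtis,
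the irreducible characters of odd degree of such an algebra are rational on the $T_w$.
Indeed, for an irreducible Weyl group irrational values occur only in degrees $2$,
$512$ and $4096$; see \cite{BC} and \cite[\S\S9.2, 9.3]{GP}.

Let $\sigma$ act on $\CC\wt G$ through the coefficients. It fixes $e_\mu$, so it
multiplies $T_s$ by a scalar. The quadratic relation forces this scalar to be $1$,
since $p_s\neq1$. Thus $\sigma$ fixes every $T_w$, and
$\wt\chi^\sigma(T_w)=\wt\chi(T_w)^\sigma=\wt\chi(T_w)$. Now apply \ref{pa:hecke}.
\end{proof}

\begin{prop}\label{prop:rest}
Every $\chi\in\Irr_{2'}(B_0(G))$ is $\sigma$-fixed. Hence Conjecture~\ref{conj} holds
for $A$ if $S=G/Z(G)$.
\end{prop}

\begin{proof}
The second statement follows from the first by Theorem~\ref{thm:Kon} and
Corollary~\ref{cor:suff}(a).

By Lemma~\ref{lem:roots}(a) the orbits of $T_2$ on $U\setminus\{1\}$ have even length,
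so
\[
|U|\,\langle\Res_U^G\chi,1_U\rangle=\sum_{u\in U}\chi(u)\equiv\chi(1)\equiv1\pmod2 .
\]
Thus $\chi$ occurs in some $\Ind_B^G\lambda$, with multiplicity $m$ say. Two such
induced characters are equal or disjoint according as the characters of $T$ are
$W$-conjugate or not. So $\langle\Res_U^G\chi,1_U\rangle=m\,|W:W(\lambda)|$, and both
$m$ and $|W:W(\lambda)|$ are odd. By Lemma~\ref{lem:BM} with $\bL=\bT$, the order of
$\lambda$ is a power of $2$. Choose an extension $\wt\lambda$ of $2$-power order.

The character $\Ind_{\wt B}^{\wt G}\wt\lambda$ restricts to $\Ind_B^G\lambda$. As $m$ is
odd, it has a constituent of odd multiplicity lying above $\chi$, and this constituent
is $\sigma$-fixed by Lemma~\ref{lem:conn}. By Clifford's theorem there is $t\in\wt T$
with $\chi^\sigma(g)=\chi(tgt^{-1})$ for all $g\in G$. For $nT\in W(\lambda)$ put
\[
a_n=e_\lambda ne_\lambda,\qquad
\varepsilon(n)=\lambda(tnt^{-1}n^{-1})=\wt\lambda(t)\,\wt\lambda(ntn^{-1})^{-1}.
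\]
Then $\varepsilon$ is a linear character of $W(\lambda)$ of $2$-power order, and it is
trivial on $R(\lambda)$. Moreover $ta_nt^{-1}=\varepsilon(n)a_n$, and $\sigma$ fixes
the coefficients of $a_n$. Therefore
\begin{equation}\label{eq:twist}
\chi(a_n^k)^\sigma=\chi^\sigma(a_n^k)=\varepsilon(n)^k\chi(a_n^k)
\qquad\text{for all }k\geqslant1.
\end{equation}
By \ref{pa:hecke} it suffices to prove that $\varepsilon=1$. For this we need only show
that $\varepsilon(n)=1$ when $n\in N$ is a $2$-element with $nT\in C(\lambda)$.

Let $X$ be a Sylow $2$-subgroup of $W(\lambda)$ containing $nT$. It is a Sylow
$2$-subgroup of $W$, as $|W:W(\lambda)|$ is odd. By Lemma~\ref{lem:roots}(b) we may
apply Lemma~\ref{lem:parity} to
\[
\Psi=\{\alpha\in\Phi\setminus\Phi_\lambda\mid q_\alpha\text{ is not a square}\}.
\]
Since $n$ makes no root of $\Phi_\lambda^+$ negative, $q_n$ is a product of powers of
$p$ of which an even number are nonsquares. So $\sqrt{q_n}$ is rational.

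Let $V$ afford $\chi$ and put $M=e_\lambda V$, a space of dimension $m$. By
Lemma~\ref{lem:tau} the operator $\tau_ne_\lambda=\sqrt{q_n}\,a_n$ has $2$-power order
on $M$. Hence the eigenvalues of $a_n$ on $M$ are nonzero and $\sigma$-fixed. Now
\eqref{eq:twist} says that the $k$th powers of $a_n$ and $\varepsilon(n)a_n$ have the
same trace on $M$ for all $k$. These two operators therefore have the same nonzero
determinant, so $\varepsilon(n)^m=1$. As $m$ is odd, $\varepsilon(n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\mathfrak{A}_5\cong\PSp_2(5)$, $\mathfrak{A}_6\cong\Sp_4(2)'\cong\PSp_2(9)$,
$\mathsf{G}_2(2)'\cong\mathrm{PSU}_3(3)$ and ${}^2\mathsf{G}_2(3)'\cong\SL_2(8)$. So, by
the classification, every nonabelian finite simple group is covered by one of
Propositions~\ref{prop:alt}, \ref{prop:spor}, \ref{prop:two}, \ref{prop:C}
and~\ref{prop:rest}. The statement for all finite groups follows by \ref{pa:NV}.
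\end{proof}

\end{document}
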